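\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\bone}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
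\newtheorem*{assnull}{Assumption H$_0(d)$}
\newtheorem*{assalt}{Assumption H$_1$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{A sharp threshold for distinguishing rough from multifactor volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many mean-reverting factors a semimartingale volatility model needs in order to be statistically indistinguishable from a nondegenerate rough volatility model with leverage, given $n$ prices on a fixed time interval. To first order, the answer is
\[
\frac1{4\pi^2}\Bigl(1-\frac{4H^2}{2H+1}\Bigr)\log^2 n,
\]
where $H<1/2$ is the Hurst index. Below this threshold, one nonparametric test rejects all models with linearly mean-reverting factors. Its size vanishes uniformly over all speeds of mean reversion and all martingales driving the factors, and it does not use $H$. Above the threshold, we construct a factor model whose observed returns approach those of the rough model in total variation, so that no test has power. The result covers the rough Bergomi model. With microstructure noise, the threshold is still of order $\log^2n$.
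\end{abstract}

\section{Introduction}

Shocks to financial volatility die out on many time scales, from minutes to years. Two kinds of continuous-time models compete to describe this. In the first, variance is a semimartingale built from finitely many mean-reverting factors, as in \citet{DPS}, \citet{BNS} and \citet{MR}. In the second, advocated by \citet{GJR}, shocks propagate through a kernel $u^{H-1/2}$ with $H<1/2$, and volatility is rough.

High-frequency asymptotics separate the two. \citet{CT} construct a consistent test of semimartingale against rough volatility and reject the former on SPY data. \citet{CHa,CHb} estimate $H$ at the optimal rate. In the test, however, the null model is held fixed while the sampling interval shrinks, so that every mean reversion eventually looks slow. A central objection to rough volatility concerns factors that are \emph{fast} on the scale of the data. \citet{AJ} and \citet{Rog} observe that models with such factors look rough to the usual estimators, and \citet{CR} find that a multifactor model reproduces the persistence of both volatility and leverage. The question behind this debate is therefore quantitative. Given $n$ prices from a rough model, how many factors of arbitrary speed can be ruled out? Our goal is to answer it.

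Numerical analysis supplies a part of the answer. Building on \citet{CC}, \citet{AJE} approximate rough models by multifactor ones, and \citet{BB} reach an error that decays exponentially in $\sqrt d$ with $d$ factors. It follows that a large multiple of $\log^2n$ factors is enough to imitate the data (Remark~\ref{rem:markov}). To our knowledge, no converse is available, and the critical number of factors is unknown.

There are three obstacles. First, a lower bound for approximating the kernel says little about prices, because a competing model may use different driving noises, volatility jumps, or any volatility of volatility. Second, a test must control its size without a limit theory, since the null model can change on every time scale as $n$ grows. Third, two models can generate almost the same data although their volatility paths are not close at the relevant precision. Pathwise approximation therefore wastes factors.

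We show that there is a sharp transition at $\kappa(H)\log^2n$ factors, where
\begin{equation}\label{eq:kappa}
\kappa(H)=\frac1{4\pi^2}\Bigl(1-\frac{4H^2}{2H+1}\Bigr).
\end{equation}
We construct a lower confidence bound $\wh d_n$ for the number of factors that is valid uniformly over a nonparametric class of models. Under rough volatility with leverage, it exceeds $(\kappa(H)-\eps)\log^2n$ (Theorem~\ref{thm:test}). Conversely, $(\kappa(H)+\eps)\log^2n$ factors reproduce the joint law of all $n$ returns (Theorem~\ref{thm:mimic}). Thus the data eventually refute any fixed number of factors, however fast, and $\wh d_n$ refutes as many as any procedure can, to first order (Theorem~\ref{thm:main}).

The test uses the sample covariances between returns and future squared returns. These were studied empirically by \citet{BMP} and \citet{BLT}; see \citet{CCWX} for estimation of the size of the leverage effect under rough volatility. With $d$ factors, the covariances obey a linear recursion up to a sampling error. This is the kind of moment restriction emphasized by \citet{MR}. We bound the sampling error by an observable quantity, with no assumption on the dynamics of volatility, and report the shortest recursion compatible with the bound, in the spirit of the one-sided inference of \citet{Don}. The power calculation adapts a device of \citet{New} and \citet{And} based on Blaschke products. The imitating model starts from a quadrature rule with a varying density of nodes, as in \citet{TNW}. We then remove its slow errors by a change of measure, and we cancel its fast errors on the sampling grid.

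Section~\ref{sec:setup} specifies the two hypotheses, Section~\ref{sec:test} contains the test and the theorems, and Section~\ref{sec:concl} discusses their scope. Appendix~\ref{sec:proof} derives the theorems from four lemmas, which are proved in Appendix~\ref{sec:aux}.

\section{Model Setup}\label{sec:setup}

On a filtered probability space with filtration $(\cF_t)_{t\in[0,1]}$, the log-price is
\begin{equation}\label{eq:x}
x_t=x_0+\int_0^t\sigma_s\,dW_s+J_t,\qquad \sigma_t=\sqrt{c_t},
\end{equation}
where $W$ is a Brownian motion and the adapted process $J$ collects drift and jumps. We observe the returns $\Delta^n_ix=x_{i/n}-x_{(i-1)/n}$ for $i=1,\dots,n$. Throughout, $n$ is even and large, and
\[
L=\log n.
\]
We identify a model with its probability measure $\Q$ and write $\Q^n$ for the law of its $n$ returns.

\subsection{The Null Hypothesis}

Let $\cM_n(d)$ be the class of all models with the following properties.

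\begin{assnull}
\begin{enumerate}
\item[(i)] For $0\le s\le t\le1$, we have $0\le c_t\le L$ and $\E[\,|J_t-J_s|\mid\cF_s]\le L(t-s)$.
\item[(ii)] There is an $\R^d$-valued adapted process $Z$ with $Z_0$ integrable such that
\begin{equation}\label{eq:null}
c_t=c_0+\int_0^t(b_s+\ell^\top Z_s)\,ds+M^0_t,\qquad Z_t=Z_0+\int_0^tAZ_s\,ds+M_t.
\end{equation}
Here $b$ is progressive with $|b|\le L$, $(M^0,M)$ is a c\`adl\`ag martingale, $\ell\in\R^d$, and the eigenvalues of $A\in\R^{d\times d}$ have nonpositive real parts.
\end{enumerate}
\end{assnull}

There is no bound on $A$, $\ell$ or $Z$. The martingale $(M^0,M)$ may jump, may be correlated with the price, and may depend on further unobserved processes. Everything may depend on $n$.

\begin{example}\label{ex:null}
Any fixed It\^o semimartingale $c$ with locally bounded characteristics satisfies (ii) with $d=0$ after the usual localization. This is the volatility dynamics under the null hypothesis of \citet{CT}. For $d\ge1$, (ii) holds whenever $c$ is a linear function of $Z$. Subject to the bounds in (i), this includes the following models at all speeds of mean reversion: multifactor Heston models, affine jump-diffusions \citep{DPS}, superpositions of Ornstein--Uhlenbeck processes \citep{BNS}, and Markov chains with $d$ states. It also includes polynomials of Ornstein--Uhlenbeck processes, with $Z$ the vector of monomials. A constant counts as one coordinate of $Z$.
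\end{example}

\subsection{The Alternative Hypothesis}

Fix $H\in(0,\frac12)$ and put $\al=H+\frac12$. We describe the rough model $\P$, which does not depend on $n$, through its forward variance:
\begin{equation}\label{eq:rough}
c_t=\xi_t(t),\qquad \xi_s(t)=g(t)+\int_0^sk_r(t-r)\,dB_r,\qquad k_r(u)=u^{H-1/2}a_r(u).
\end{equation}
Call a real function $f$ on $[0,4)$ \emph{admissible} if it extends analytically to the slit disc $\{0<|u|<4,\ |\arg u|<\pi\}$. For a fixed $\delta\in(0,H]$ and $\vartheta<\pi$, let
\[
[f]_\vartheta=|f(0)|+\sup\bigl\{|u|^{-\delta}|f(u)-f(0)|:\ 0<|u|\le3,\ |\arg u|\le\vartheta\bigr\}.
\]

\begin{assalt}
The process $B$ is a Brownian motion in a filtration $\G=(\cG_t)$. The filtration $(\cF_t)$ is generated by $\G$ and a Brownian motion $B^\perp$ independent of $\cG_1$.
\begin{enumerate}
\item[(i)] We have $dW=\rho\,dB+\sqrt{1-\rho^2}\,dB^\perp$ for a continuous $\G$-adapted process $\rho$. The process $J$ is c\`adl\`ag, $\G$-adapted and of finite variation, and the compensator of its total variation has a locally bounded Lebesgue density.
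\item[(ii)] We have \eqref{eq:rough}, and $\xi_s(t)$ is nonnegative and continuous on $\{0\le s\le t\le1\}$.
\item[(iii)] The function $g$ is deterministic, $s\mapsto a_s(u)$ is $\G$-predictable, and $s\mapsto a_s(0)$ is continuous. The functions $g$ and $a_s$ are admissible. For every $\vartheta<\pi$, we have $[g]_\vartheta<\infty$, and $s\mapsto[a_s]_\vartheta$ is locally bounded.
\end{enumerate}
\end{assalt}

Analyticity is required in the time to maturity $u$ only. The leverage and the nondegeneracy of the model enter through
\[
\Lambda=\int_0^{1/2}\rho_s\sigma_sa_s(0)\,ds,\qquad
\Omega_+=\Bigl\{\min_{s\le t\le1}\xi_s(t)>0,\ \min_{s\le1}|a_s(0)|>0,\ \max_{s\le1}|\rho_s|<1\Bigr\}.
\]

\begin{example}\label{ex:rough}
Let $\rho$ be a constant with $0<|\rho|<1$ and let $v_0>0$. The rough Bergomi model of \citet{BFG},
\[
c_t=v_0\exp\Bigl(\eta\int_0^t(t-s)^{H-1/2}dB_s-\frac{\eta^2}{4H}t^{2H}\Bigr),\qquad\eta>0,
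\]
satisfies (ii) and (iii), with $\Lambda\ne0$ almost surely and $\P(\Omega_+)=1$. The rough Heston model \citep{ER},
\[
c_t=v_0+\frac1{\Gamma(\al)}\int_0^t(t-s)^{\al-1}\bigl(\beta(\theta-c_s)\,ds+\eta\sqrt{c_s}\,dB_s\bigr),
\]
also satisfies (ii) and (iii) with $\Lambda\ne0$ almost surely. In this model, $\Omega_+$ excludes the paths on which variance reaches zero. Appendix~\ref{sec:ex} has the verification.
\end{example}

\section{Testing for the Number of Volatility Factors}\label{sec:test}

Suppose for a moment that $b=0$ in \eqref{eq:null}. Then the forecast $u\mapsto\E[c_{t+u}\mid\cF_t]$ solves a linear differential equation of order $d+1$, and the equation is the same for all $t$. Any weighted sum of such forecasts solves it as well. If the weights are the most recent returns, the sum can be estimated accurately on a fixed time interval. Under rough volatility, it behaves like $\Lambda u^{H-1/2}$, which solves no such equation.

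\subsection{Formulation of the Test}

Let $X_i$ be $\sqrt n\,\Delta^n_ix$ clipped to the interval $[-L^2,L^2]$. Put $Y_i=X_i^2$ for $1\le i\le n$ and $Y_i=0$ otherwise, and define
\[
\wh\ga(m)=\frac1{\sqrt n}\sum_{i=1}^{n/2}X_iY_{i+m},\qquad m\ge1.
\]
We compare sequences in the frequency domain. For a sequence $\ga$ of polynomial growth and $\Re z>0$, let
\[
\cT\ga(z)=(1-w)\sum_{m\ge1}w^{m-1}\ga(m),\qquad w=\frac1{1+z/n}.
\]
We evaluate this transform near the imaginary axis, at $z_\la=\la e^{\ii(\pi/2-1/L)}$ for $\la>0$. With $w$ corresponding to $z_\la$, form the forward and backward averages
\[
U_i=(1-w)\sum_{m\ge1}w^{m-1}Y_{i+m},\qquad U_i^-=(1-w)\sum_{m\ge1}w^{m-1}Y_{i+1-m}.
\]
Their difference measures how much the data fluctuate on the time scale $1/\la$. We use it to define a random seminorm:
\[
\wh v(\la)=\frac1n\sum_{i=1}^{n/2}|U_i-U^-_i|^2+\frac1\la+\frac\la n,\qquad
\|\ga\|_n^2=\int_{L^5}^n\frac{|\cT\ga(z_\la)|^2}{\wh v(\la)}\,\frac{d\la}\la.
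\]

Let $\cS_d$ be the set of real sequences $(\ga(m))_{m\ge1}$ with $|\ga(m)|\le n$ for $m\le n/2$ that satisfy a real linear recursion of order $d$ whose characteristic roots lie in the closed unit disc. Our statistic is a minimum distance criterion over this compactly parametrized set:
\begin{equation}\label{eq:T}
\wh T^n(d)=\min_{\ga\in\cS_{d+1}}\|\wh\ga-\ga\|_n^2 .
\end{equation}
Let $\wh d_n$ be the smallest integer $0\le d<L^2$ with $\wh T^n(d)\le L^{20}$, and let $\wh d_n=\lceil L^2\rceil$ if there is none. We reject H$_0(d)$ when $\wh d_n>d$.

\subsection{Asymptotic Behavior of the Test}

\begin{theorem}\label{thm:test}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that
\[
\sup_{d\ge0}\ \sup_{\Q\in\cM_n(d)}\Q(\wh d_n>d)\le\frac C{\log n}.
\]
\item[(ii)] Under Assumption H$_1$, for every $\eps>0$,
\[
\P\bigl(\wh d_n\le(\kappa(H)-\eps)\log^2n,\ \Lambda\ne0\bigr)\to0 .
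\]
\end{enumerate}
\end{theorem}

The constant has the following interpretation. At frequency $\la=n^t$, the signal in $\cT\wh\ga$ is of order $\la^{1/2-H}$. Up to logarithms, the squared error is of order
\[
v_n(\la)=\la^{-2H}\vee(\la/n).
\]
The first term comes from the randomness of volatility and the second from its latency. The relative precision is thus $n^{-\phi(t)}$, where
\begin{equation}\label{eq:phi}
\phi(t)=\min\Bigl(\frac t2,\ \frac12-Ht\Bigr),\qquad\int_0^1\phi(t)\,dt=\pi^2\kappa(H).
\end{equation}
Matching a power law to relative precision $\varepsilon$ takes $\pi^{-2}\log(1/\varepsilon)$ exponentials per unit of $\log\la$. Integrating over $1\le\la\le n$ gives $\kappa(H)\log^2n$.

\subsection{Optimality of the Test}

The distance of the rough model from the null hypothesis is
\[
\cD_n(d)=\inf_{\Q\in\cM_n(\lfloor d\rfloor)}\|\P^n-\Q^n\|_{\rm TV}\in[0,1].
\]
The power of any test of H$_0(d)$ against $\P$ exceeds its size by at most $\cD_n(d)$.

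\begin{theorem}\label{thm:mimic}
Under Assumption H$_1$, for every $\eps>0$,
\[
\limsup_{n\to\infty}\cD_n\bigl((\kappa(H)+\eps)\log^2n\bigr)\le1-\P(\Omega_+).
\]
\end{theorem}

Together, the two theorems give our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption H$_1$ holds with $\P(\Lambda\ne0)=\P(\Omega_+)=1$. If $d_n/\log^2n\to K\in[0,\infty]$, then
\[
\cD_n(d_n)\to\begin{cases}1&\text{if }K<\kappa(H),\\0&\text{if }K>\kappa(H).\end{cases}
\]
In the first case, the test $\{\wh d_n>d_n\}$ has size tending to zero and power tending to one. In the second case, the asymptotic power of every test is at most its asymptotic size. Moreover, $\wh d_n/\log^2n\to\kappa(H)$ in $\P$-probability.
\end{theorem}

\begin{remark}\label{rem:markov}
The factors constructed for Theorem~\ref{thm:mimic} are continuous It\^o processes. Their diffusion coefficients depend on the past and on the sampling grid, so they need not be Markov. The order $\log^2n$ is also reached by Markov models. To see this, suppose that $\P(\Omega_+)=1$ and that $\wt c\ge0$ is $\G$-adapted with $n\int_0^1(\wt c_t-c_t)^2dt\to0$ in probability. Given $\cG_1$, the variables $\sqrt n\Delta^n_ix$ are independent and Gaussian. If $\wt c$ replaces $c$, the sums of the squared changes in their means and variances tend to zero, by the Lenglart and Cauchy--Schwarz inequalities. Hence the law of the returns changes by $o(1)$ in total variation. For fractional Volterra equations with Lipschitz coefficients, \citet[Theorem 2.1]{BB} give $d$-factor Markov approximations with mean squared error at most $Ce^{-\sqrt d/C}$. A large multiple of $\log^2n$ such factors therefore suffices.
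\end{remark}

\subsection{Robustness to Microstructure Noise and to Lognormal Factors}

Suppose now that we observe $x_{j/n}+\varepsilon_j$. The $\varepsilon_j$ are i.i.d., centered and independent of $\cF_1$, with a fixed law of finite variance. We use pre-averaging \citep{JLMPV}. Let $n'=2\lfloor n^{1/3}/2\rfloor$ and $\varpi(v)=\sqrt{12}\min(v,1-v)$, and put
\[
R_i=\sum_j\varpi(n'j/n-i+1)\,(\Delta^n_jx+\varepsilon_j-\varepsilon_{j-1}),\qquad i=1,\dots,n'.
\]
The sum is over all $j$ with $[\frac{j-1}n,\frac jn]\subset(\frac{i-1}{n'},\frac i{n'}]$.

\begin{corollary}\label{cor:noise}
Theorem~\ref{thm:test} holds with $n'$ in place of $n$ if the test is computed from $R_1,\dots,R_{n'}$. Theorem~\ref{thm:mimic} holds for the noisy returns. Hence, under the conditions of Theorem~\ref{thm:main}, the class $\cM_{n'}(d_n)$ can be consistently rejected if $K<\kappa(H)/9$ and cannot be if $K>\kappa(H)$.
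\end{corollary}

Lognormal factor models do not have the form \eqref{eq:null} when their factors are fast. The test still controls them, with a weaker bound.

\begin{corollary}\label{cor:lognormal}
Suppose that part (i) of Assumption H$_0(d)$ holds and that
\[
\E[c_{t+u}\mid\cF_t]=\exp\Bigl(\sum_{j=0}^kZ^j_te^{-y_ju}\Bigr),\qquad\sum_{j=0}^k|Z^j_t|\le L,
\]
for some $k\ge1$ and arbitrary constants $0=y_0<y_1<\dots<y_k$. Then $\wh d_n\le CkL\log L$ with probability at least $1-C/L$, where $C$ is absolute.
\end{corollary}

In particular, rough volatility with leverage can be told apart from all such models with $k=o(\log n/\log\log n)$. Multifactor Bergomi models with a flat initial curve, stopped when they reach the bounds, are of this form.

\section{Concluding Remarks}\label{sec:concl}

A rejection of semimartingale volatility from $n$ prices is evidence that volatility has many factors. Under the rough models considered here, the number that can be certified is $\kappa(H)\log^2n$. It tends to infinity, but slowly, and it varies little with $H$, since $1/(8\pi^2)<\kappa(H)<1/(4\pi^2)$. For $H=0.1$ and eleven years of five-second returns ($n\approx1.3\times10^7$), the leading term is about $6.6$. This figure ignores lower-order terms and noise, but it suggests why small multifactor models are hard to reject in practice.

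Our results are asymptotic. The powers of $\log n$ in the test were chosen to keep the proofs short and would have to be calibrated before any application; we report no simulations. We have not determined the threshold without leverage or with price jumps of infinite variation. The exact constant under noise, and within particular Markov families, also remains open.

\appendix
\section{Proof of Main Results}\label{sec:proof}

Constants $C$ do not depend on $n$, and all statements are for large $n$. We write $I_i=(\frac{i-1}n,\frac in]$, $\E_i=\E[\,\cdot\mid\cF_{i/n}]$ and $D=\lceil20L\rceil$, so that $2^{-D}\le n^{-13}$.

\subsection{Proof of Theorem \ref{thm:test}}

We treat raw and pre-averaged returns together. Fix $\varpi:[0,1]\to[0,2]$ with $\int\varpi^2=1$, put $\varpi_n(t)=\varpi(nt-i+1)$ on $I_i$, and let
\[
X_i^\circ=\sqrt n\int_{I_i}\varpi_n\sigma\,dW,\qquad \ov c_i=n\int_{I_i}\varpi_n^2c\,dt\qquad(1\le i\le n),
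\]
with $\ov c_i=0$ for other $i$. We allow the test to be computed from any $\cF_{i/n}$-measurable returns $R_i$ such that
\begin{equation}\label{eq:R}
\E_{i-1}|\sqrt nR_i-X^\circ_i|\le CLn^{-1/2}.
\end{equation}
Raw returns satisfy this with $\varpi\equiv1$. If $c\le L$, the conditional probability of $|X_i^\circ|>u$ is at most $2e^{-u^2/(8L)}$. Since clipping is $1$-Lipschitz and $\E_{i-1}(X_i^\circ)^2=\E_{i-1}\ov c_i$, we get
\begin{equation}\label{eq:clip}
|\E_{i-1}X_i|\le CLn^{-1/2},\qquad\E_{i-1}|X_i-X_i^\circ|^2+|\E_{i-1}[Y_i-\ov c_i]|\le CL^3n^{-1/2}.
\end{equation}

The first lemma disposes of long lags and extreme frequencies. Call a sequence \emph{tame} if $|\ga(m)|\le3n(2m)^{2L^2}$ for all $m$.

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item[(i)] If $d\le2L^2$ and $\ga\in\cS_d$, then $|\ga(m)|\le n(2m)^d$ for all $m$.
\item[(ii)] If $\ga$ is tame and $|\ga(m)|\le1/n$ for $m\le n/2$, then $\|\ga\|_n\le1$.
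\item[(iii)] If $\ga$ is tame, then $|\cT\ga(z_\la)|\le\exp(CL^3+CL^2\la^{-1/2})$ for all $\la>0$.
\end{enumerate}
\end{lemma}

The second lemma bounds the sampling error. It assumes nothing about the dynamics of $c$, and we apply it under both hypotheses.

\begin{lemma}\label{lem:cover}
Assume $0\le c\le L$ and \eqref{eq:R}. Let $\ov b_i$ be $\cF_{i/n}$-measurable with $|\ov b_i|\le L$, and let $\ov b_i=0$ for $i>n$. Define
\[
\ov\ga(m)=\frac1{\sqrt n}\sum_{i=1}^{n/2}X_i\,\E_i\Bigl[\ov c_{i+m}-\frac1n\sum_{l=1}^m\ov b_{i+l}\Bigr].
\]
Then $|\ov\ga(m)|\le\sqrt nL^3$ and $\E\|\wh\ga-\ov\ga\|_n^2\le CL^{19}$, where $C$ depends only on the constant in \eqref{eq:R}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:test}(i)]
We may assume $d<L^2$. Let $\beta_t=\int_0^tb_s\,ds$ and $\ov\beta_i=n\int_{I_i}\varpi_n^2\beta\,dt$. Take $\ov b_i=n(\ov\beta_i-\ov\beta_{i-1})$ for $2\le i\le n$ in Lemma~\ref{lem:cover}. The vector $\mathbf Z=(c-\beta,Z)$ satisfies
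\[
\E[\mathbf Z_{t+u}\mid\cF_t]=e^{\mathbf Au}\mathbf Z_t,\qquad\mathbf A=\begin{pmatrix}0&\ell^\top\\0&A\end{pmatrix}.
\]
The first unit vector $\mathbf e$ satisfies $\mathbf{Ae}=0$. Hence, for $m\le n/2$,
\[
\ov\ga(m)=\mathbf e^\top\Bigl(\int_0^1\varpi(v)^2e^{\mathbf Av/n}dv\Bigr)e^{\mathbf A(m-1)/n}\,\frac1{\sqrt n}\sum_{i=1}^{n/2}X_i(\mathbf Z_{i/n}+\ov\beta_i\mathbf e).
\]
By the Cayley--Hamilton theorem, the right-hand side defines an element $\ga$ of $\cS_{d+1}$. Lemma~\ref{lem:seq} gives $\|\ov\ga-\ga\|_n\le1$. So $\E\wh T^n(d)\le CL^{19}$, and Markov's inequality finishes the proof.
\end{proof}

Under the alternative, $\ov\ga$ is essentially a mixture of exponentials whose density has one sign.

\begin{lemma}\label{lem:alt}
Assume \eqref{eq:R} and H$_1$, where $a_s(0)$ need not be continuous. Suppose that $c$, $[a_s]_{3\pi/4}$ and the density in H$_1$(i) are bounded by a constant. Take $\ov b_i=0$ and fix $\eps\in(0,\frac14)$. There are variables $\Lambda_n$ converging almost surely to a positive multiple of $\Lambda$, a random function $F$ and a random polynomial $\ga_1$ such that, with probability tending to one:
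\begin{enumerate}
\item[(i)] $\int_{L^5}^n\wh v(\la)v_n(\la)^{-1}\,d\la/\la\le L^{11}$.
\item[(ii)] $\int_0^\infty|F|\le n$, $\ga_1\in\cS_D$ and $\|\ov\ga-\ga_0-\ga_1\|_n\le1$, where $\ga_0(m)=\int_0^\infty e^{-y(m-1)/n}F(y)\,dy$.
\item[(iii)] The function $F^*(y)=(|y^\al F(y)-\Lambda_n|-1/L)_+$ has integral at most $n^{-2}$ over $[n^\eps,n^{1-\eps}]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:test}(ii)]
We may assume $\eps<\kappa(H)$. Let $\tau$ be a localizing time up to which $\max_t\xi_s(t)$, $[a_s]_{3\pi/4}$ and the density in H$_1$(i) are bounded. Replace $a_s$ by $a_s\bone_{\{s\le\tau\}}$ and stop $J$ at $\tau$. The variance becomes $\xi_{t\wedge\tau}(t)$, and the data are unchanged on $\{\tau\ge1\}$. We may therefore assume the conditions of Lemma~\ref{lem:alt}.

Consider the event on which the conclusions of that lemma hold, $\|\wh\ga-\ov\ga\|_n\le L^{10}$ and $|\Lambda_n|\ge2/L$. By Lemma~\ref{lem:cover}, it contains $\{\Lambda\ne0\}$ up to a set of vanishing probability. Suppose that on this event $\wh d_n\le d=\lfloor(\kappa(H)-\eps)L^2\rfloor$. Then some $\ga\in\cS_{d+1}$ satisfies
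\begin{equation}\label{eq:close}
\|\ga_0+\ga_1-\ga\|_n\le3L^{10}.
\end{equation}
We show by a deterministic argument that this is impossible.

\emph{Step 1: an integral that annihilates $\ga$.} For the sequence $\binom{m-1}j\theta^{m-1-j}$, the transform divided by $z$ equals $n^j(z+n(1-\theta))^{-j-1}$. Hence $\Theta=\cT(\ga_0+\ga_1-\ga)$ satisfies
\[
\frac{\Theta(z)}z=\int_0^\infty\frac{F(y)}{z+\wt y}\,dy+R(z),\qquad\wt y=n(1-e^{-y/n}).
\]
Here $R$ is a real rational function. Apart from a possible pole at $0$, it has at most $d+1$ poles $-y_j$, counted with multiplicity, and $\Re y_j>0$.

Let $S=\{y:|\arg y|<\pi/2+1/L\}$ and $\nu=(1+2/(\pi L))^{-1}$, so that $y^\nu$ maps $S$ onto the right half-plane. For a number $y_*\in[n^{2\eps},n^{1-2\eps}]$ chosen below, put
\[
\Pi(y)=\prod_j\frac{y^\nu-y_j^\nu}{y^\nu+\ov{y_j^\nu}},\qquad\psi(y)=\exp\bigl(-\sqrt{y/y_*}-\sqrt{y_*/y}\bigr).
\]
On the closed sector, $|\Pi|\le1$ and $|\psi(y)|\le\psi(|y|)^{1/2}$. The $y_j$ come in conjugate pairs, so $\Pi$ is real on $(0,\infty)$. The function $\Pi(y)^2\psi(y)R(-y)$ is analytic in $S$ and decays rapidly at $0$ and $\infty$. Cauchy's formula gives
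\begin{equation}\label{eq:Xi}
\Xi:=\int_0^\infty\Pi(\wt y)^2\psi(\wt y)F(y)\,dy=\frac1{2\pi\ii}\int_{\partial S}\Pi(y)^2\psi(y)\,\Theta(-y)\,\frac{dy}y.
\end{equation}

\emph{Step 2: upper bound.} The boundary of $S$ consists of the points $-z_\la$ and their conjugates. Thus
\[
|\Xi|\le\int_0^\infty\psi(\la)^{1/2}|\Theta(z_\la)|\,\frac{d\la}\la.
\]
By Lemma~\ref{lem:seq}(iii), the range $\la\notin[L^5,n]$ contributes less than $n^{-2}$. On the remaining range, use the Cauchy--Schwarz inequality, \eqref{eq:close}, Lemma~\ref{lem:alt}(i) and the bound $\psi(\la)v_n(\la)\le Cv_n(y_*)$. Since $v_n(y_*)\ge1/n$, we obtain
\begin{equation}\label{eq:upper}
|\Xi|\le CL^{16}v_n(y_*)^{1/2}.
\end{equation}

\emph{Step 3: choice of $y_*$.} For $r>0$ and $\Re\omega>0$, we have
\[
\Bigl|\frac{r-\omega}{r+\ov\omega}\Bigr|\ge\frac{|r-|\omega||}{r+|\omega|},\qquad\int_0^\infty\log\frac{r+1}{|r-1|}\,\frac{dr}r=\frac{\pi^2}2.
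\]
Therefore $\int_0^\infty\log(\Pi^{-2})\,dy/y\le\pi^2(d+1)/\nu$. Let $G(t)=L^{-1}\int_{n^t}^{en^t}\log(\Pi^{-2})\,dy/y\ge0$. By Fubini's theorem and \eqref{eq:phi},
\[
\int_0^1G(t)\,dt\le\frac{\pi^2(d+1)}{\nu L^2}\le\int_0^1\phi(t)\,dt-9\eps.
\]
Because $\phi\le\frac12$, the integral of $\phi-G$ over $[2\eps,1-2\eps]$ is at least $7\eps$. So $G(t)\le\phi(t)-7\eps$ for some $t$ in this interval. Take $y_*=n^t$. Jensen's inequality yields
\begin{equation}\label{eq:jensen}
y_*^{1-\al}\int_{y_*}^{ey_*}\Pi(y)^2\,\frac{dy}y\ge y_*^{1-\al}n^{7\eps-\phi(t)}=n^{7\eps}v_n(y_*)^{1/2}.
\end{equation}

\emph{Step 4: lower bound.} By symmetry, let $\Lambda_n>0$. In the first integral in \eqref{eq:Xi}, the range $y\notin[n^\eps,n^{1-\eps}]$ contributes less than $n^{-2}$, since there $\psi(\wt y)\le\exp(-n^{\eps/2}/2)$. On the remaining range,
\[
F(y)\ge y^{-\al}/L-F^*(y),\qquad\wt y\le y\le2\wt y,\qquad d\wt y\le dy.
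\]
Since $0\le\Pi^2\psi\le1$, Lemma~\ref{lem:alt}(iii) and \eqref{eq:jensen} give
\[
\Xi\ge(CL)^{-1}n^{7\eps}v_n(y_*)^{1/2}-2n^{-2}.
\]
This contradicts \eqref{eq:upper} for large $n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:mimic} and \ref{thm:main}}

Write $\cI^\al f(u)=\Gamma(\al)^{-1}\int_0^u(u-v)^{\al-1}f(v)\,dv$, and let $\|\cdot\|$ be the norm of $L^2(0,1)$. The next lemma splits the kernel into a factor part, an error that a small drift can remove, and an error that the sampling grid does not see.

\begin{lemma}\label{lem:kernel}
Fix $\eps>0$. There are $\vartheta<\pi$ and real vector spaces $\cV_n$ of dimension at most $(\kappa(H)+\eps)L^2$, spanned by $1,u,\dots,u^{D-1}$ and decaying exponentials, with the following property. If $[g]_\vartheta\le K$ and $[a_s]_\vartheta\le K$, then on $(0,1]$,
\[
k_s=\wt k_s+\cI^\al q_s+e_s,\qquad g=\wt g+\cI^\al q_g+e_g,\qquad\wt k_s,\wt g\in\cV_n.
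\]
The terms are predictable in $s$. For deterministic functions $\ov q_n$ and numbers $\varepsilon_n\to0$, which may depend on $K$:
\begin{enumerate}
\item[(i)] $|q_s|\le\ov q_n$, $|q_g|\le\ov q_n$ and $\|\ov q_n\|\le\varepsilon_n$.
\item[(ii)] The averages $\ov e_{s,i}=n\int_{I_i}e_s(t-s)\bone_{\{t>s\}}dt$ and $\ov e_{g,i}=n\int_{I_i}e_g(t)\,dt$ satisfy $\sum_{i=1}^n(\ov e_{s,i}^2+\ov e_{g,i}^2)\le\varepsilon_n^2$.
\item[(iii)] $|g-\wt g|\le\varepsilon_n$, and $f=k_s-\wt k_s$ satisfies $|f(u)|+u|f'(u)|\le\varepsilon_nu^{(H-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mimic}]
We may assume $\P(\Omega_+)>0$, so that $g>0$ on $[0,1]$. For large $K$, there is a $\G$-stopping time $\tau\le1$ such that for $0<s\le\tau$ and $s\le t\le1$,
\[
K^{-1}\le\xi_s(t)\le K,\qquad|a_s(0)|\ge K^{-1},\qquad1-\rho_s^2\ge K^{-1},\qquad[a_s]_\vartheta\le K,
\]
and the density in H$_1$(i) is at most $K$. These times can be chosen with $\liminf_{K\to\infty}\P(\tau=1)\ge\P(\Omega_+)$. Fix $K$ so large that $K^{-1}<g<K$ and $[g]_\vartheta\le K$. It suffices to construct models whose distance from $\P^n$ is at most $\P(\tau<1)+o(1)$. All kernels indexed by $s$ are set to zero for $s>\tau$.

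\emph{Step 1: the drift.} By Cauchy's estimates, $f(u)=k_s(u)-a_s(0)u^{\al-1}$ satisfies $|f(u)|+u|f'(u)|\le Cu^{\al+\delta-1}$ for $s\le\tau$. Differentiating
\[
\Gamma(1-\al)\,\cI^{1-\al}f(u)=u^{1-\al}\int_0^1(1-v)^{-\al}f(uv)\,dv
\]
shows that $f=\cI^\al p_s$, where $p_s=(\cI^{1-\al}f)'$ and $|p_s(u)|\le Cu^{\delta-1}$. Consider the equation
\begin{equation}\label{eq:h}
\Gamma(\al)a_t(0)h_t+\int_0^t(p_s-q_s)(t-s)h_s\,ds=q_g(t)+\int_0^tq_s(t-s)\,dB_s,\qquad t\le\tau,
\end{equation}
with $h_t=0$ for $t>\tau$. Divide it by $\Gamma(\al)a_t(0)$. By Young's inequality, the integral operator on the left then has norm at most $C\int_0^1e^{-\beta u}(u^{\delta-1}+\ov q_n(u))\,du$ on $L^2(e^{-2\beta t}dt)$. This is at most $\frac12$ for a large $\beta$ that does not depend on $n$. The Neumann series gives a $\G$-progressive solution, and Lemma~\ref{lem:kernel}(i) gives $\E\|h\|^2\le C\varepsilon_n^2$.

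Put $\wt B_t=B_t+\int_0^th_s\,ds$ and
\[
\wt\xi_s(t)=\wt g(t)+\int_0^s\wt k_r(t-r)\,d\wt B_r.
\]
Apply $\cI^\al$ to \eqref{eq:h}. By the stochastic Fubini theorem, for almost all $t\le\tau$,
\[
\int_0^t(k_s-\cI^\al q_s)(t-s)h_s\,ds=\cI^\al q_g(t)+\int_0^t\cI^\al q_s(t-s)\,dB_s.
\]
Inserting the decompositions of Lemma~\ref{lem:kernel}, we see that the slow errors cancel:
\begin{equation}\label{eq:cancel}
\wt\xi_t(t)-c_t=-e_g(t)-\int_0^te_s(t-s)\,d\wt B_s.
\end{equation}

\emph{Step 2: uniform closeness.} By Lemma~\ref{lem:kernel}(iii) and the Burkholder--Davis--Gundy inequality, the field $\int_0^{s\wedge t}(\wt k_r-k_r)(t-r)\,dB_r$ is $H/2$-H\"older continuous in $(s,t)$ in every $L^p$, with constant $C_p\varepsilon_n$. By Kolmogorov's criterion, its supremum tends to zero in probability. Also, $|\int_0^s\wt k_r(t-r)h_r\,dr|\le C\|h\|$. Hence
\[
\sup_{s\le\tau}\ \sup_{s\le t\le1}|\wt\xi_s(t)-\xi_s(t)|\to0\quad\text{in probability}.
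\]
Let $\tau'$ be the minimum of $\tau$ and the first $s$ at which $\sup_{t\in[s,1]}|\wt\xi_s(t)-\xi_s(t)|\ge1/(2K^2)$ or $\int_0^sh_r^2\,dr\ge1$. Then $\P(\tau'<\tau)\to0$.

\emph{Step 3: the factor model.} Let $d\Q/d\P$ be the stochastic exponential of $-\int h\,dB$ at time $\tau'$. Then $\|\Q-\P\|_{\rm TV}\to0$ by Pinsker's inequality. Under $\Q$, the processes $B+\int_0^{\cdot\wedge\tau'}h_s\,ds$ and $B^\perp$ are independent Brownian motions. Define
\[
c^*_t=\wt\xi_{t\wedge\tau'}(t),\qquad
dx^*_t=\bone_{\{t\le\tau'\}}(\rho_t\sigma_t\,d\wt B_t+dJ_t)+\bigl(c^*_t-\bone_{\{t\le\tau'\}}\rho_t^2c_t\bigr)^{1/2}dB^\perp_t.
\]
By the definition of $\tau'$, the expression under the root is at least $1/(2K^2)$, and $c^*\le2K$. Under $\Q$, the process $x^*$ has the form \eqref{eq:x} with spot variance $c^*$. The density process of $\Q$ is continuous, so the compensator of the total variation of $J$ is unchanged. Thus part (i) of H$_0(d)$ holds.

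Identify $\cV_n$ with $\R^d$. Let $A$ be differentiation on $\cV_n$ and let $\ell_0$ be evaluation at zero. The eigenvalues of $A$ are real and nonpositive, and $f(u)=\ell_0^\top e^{Au}f$ for $f\in\cV_n$. Therefore $c^*=\ell_0^\top Z$, where
\[
dZ_t=AZ_t\,dt+\bone_{\{t\le\tau'\}}\wt k_t\,d\wt B_t,\qquad Z_0=\wt g.
\]
For fixed $n$, the vector $\wt k_t$ is bounded, so the last term is a $\Q$-martingale. Hence $x^*$ under $\Q$ is a model in $\cM_n(d)$ with $d=\dim\cV_n$.

\emph{Step 4: comparison of the returns.} It remains to compare $x$ and $x^*$ under $\P$. Given $\cG_1$, each of the vectors $(\sqrt n\Delta^n_ix)_i$ and $(\sqrt n\Delta^n_ix^*)_i$ has independent Gaussian coordinates. On $\{\tau'=1\}$, all variances lie in $[1/(2K^2),2K]$. The means differ by $\sqrt n\int_{I_i}\rho\sigma h\,dt$, and the squares of these differences sum to at most $K\|h\|^2$. By \eqref{eq:cancel}, the variances differ by
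\[
\delta_i=\ov e_{g,i}+\int_0^1\ov e_{s,i}\,dB_s+\int_0^1\ov e_{s,i}h_s\,ds.
\]
Lemma~\ref{lem:kernel}(ii) gives $\E\sum_i\delta_i^2\le C\varepsilon_n^2$. On $\{\tau'=1\}$, the conditional Kullback--Leibler divergence is thus at most $C(\|h\|^2+\sum_i\delta_i^2)$, which tends to zero in mean. By Pinsker's inequality, the two laws are at distance at most $\P(\tau'<1)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $K<\kappa(H)$ follows from Theorem~\ref{thm:test}, and the case $K>\kappa(H)$ from Theorem~\ref{thm:mimic}. For $d=\lfloor(\kappa(H)+\eps)L^2\rfloor$, we have $\P(\wh d_n>d)\le C/L+\cD_n(d)\to0$. Together with Theorem~\ref{thm:test}(ii), this proves the last claim.
\end{proof}

\subsection{Proofs for the Corollaries and Example \ref{ex:rough}}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Add the noise variables observed up to time $t$ to $\cF_t$. Since $\varpi$ is Lipschitz and vanishes at $0$ and $1$, the step function weighting $dx$ in $R_i$ is within $Cn'/n$ of $\varpi(n't-i+1)$. After summation by parts, the noise in $R_i$ is a sum of at most $Cn/n'$ of the $\varepsilon_j$, with coefficients bounded by $Cn'/n$. These $\varepsilon_j$ are independent of the past of the block, so the sum has conditional $L^2$-norm at most $C\sqrt{n'/n}\le C/n'$. Thus \eqref{eq:R} holds with $n'$ in place of $n$, and the proof of Theorem~\ref{thm:test} applies. Note that $\log^2n'\sim\frac19\log^2n$.

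Adding independent noise cannot increase a total variation distance. The models built for Theorem~\ref{thm:mimic} satisfy H$_0(d)$(i) with bounds that do not depend on $n$, so they also belong to $\cM_{n'}(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lognormal}]
Truncate the exponential series after $D$ terms. The error is at most $e^LL^D/D!\le n^{-12}$. What remains is a combination of functions $e^{-y'u}$ whose coefficients have absolute sum at most $n$. Each rate $y'$ is zero or lies in some $[y_j,Dy_j]$. Cover these intervals by at most $Ck\log L$ intervals $[y,3y/2]$. For $y'\in[y,3y/2]$,
\[
\Bigl|e^{-y'u}-e^{-yu}\sum_{l<D}\frac{((y-y')u)^l}{l!}\Bigr|\le e^{-yu}\frac{(yu/2)^D}{D!}\le2^{-D}.
\]
So for $m\le n/2$, the sequence $\ov\ga$ with $\ov b_i=0$ is within $1/n$ of an element of $\cS_d$, where $d\le CkL\log L$. If $d\ge L^2$, there is nothing to prove. Otherwise, apply Lemmas~\ref{lem:seq} and \ref{lem:cover}.
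\end{proof}

\begin{proof}[Proof for Example \ref{ex:rough}]
In the rough Bergomi model, It\^o's formula gives \eqref{eq:rough} with $g=v_0$ and
\[
a_s(u)=\eta\,\xi_s(s+u)=\eta v_0\exp\Bigl(\eta G_s(u)-\frac{\eta^2}{4H}\bigl((s+u)^{2H}-u^{2H}\bigr)\Bigr).
\]
Here $G_s(u)=\int_0^s(s+u-r)^{H-1/2}dB_r$. Integrating by parts,
\[
G_s(u)=(s+u)^{H-1/2}B_s+(H-\tfrac12)\int_0^s(u+v)^{H-3/2}(B_{s-v}-B_s)\,dv,
\]
which is analytic in the slit plane. For $|\arg u|\le\vartheta$ and $v\geq0$, we have $|u+v|\ge(|u|+v)/C$. Hence $|G_s'(u)|$ is at most $C|u|^{H/2-1}$ times the $\frac{1-H}2$-H\"older norm of $B$ on $[0,s]$, and $|G_s(0)|$ is at most $C$ times that norm. This gives H$_1$(iii) with $\delta=H/2$.

In the rough Heston model, solving the linear part of the equation gives
\[
g(t)=\theta+(v_0-\theta)E_{\al,1}(-\beta t^\al),\qquad a_s(u)=\eta\sqrt{c_s}\,E_{\al,\al}(-\beta u^\al),
\]
and the Mittag-Leffler functions $E_{\al,\cdot}$ are entire. In both models, $\xi_s(t)=\E[c_t\mid\cG_s]$ is nonnegative and has a continuous version. The integrand of $\Lambda$ is continuous, has one sign, and is nonzero at $s=0$.
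\end{proof}

\section{Proof of Auxiliary Results}\label{sec:aux}

\subsection{Preliminary Estimates}

For $z=z_\la$, we have $|1+z/n|-1\ge\Re z/n\ge\la/(2Ln)$ and $1-w=wz/n$. Consequently,
\begin{equation}\label{eq:w}
|1-w|\le\frac\la n,\qquad\frac{|1-w|}{1-|w|}\le2L,\qquad\frac1{1-|w|}\le1+\frac{2Ln}\la.
\end{equation}
If $\la\le n$, the last bound is at most $3Ln/\la$, and $|1-w|\ge\la/(2n)$.

\begin{lemma}\label{lem:laplace}
Let $0<\varphi<\vartheta-\pi/2<\pi/2$, and suppose that $[g]_\vartheta\le K$ and $[a_s]_\vartheta\le K$. For $0<u\le1$,
\[
k_s(u)=\int_0^\infty e^{-yu}\mu_s(y)\,dy+r_s(u),\qquad g(u)=\int_0^\infty e^{-yu}\mu_g(y)\,dy+r_g(u).
\]
The functions $r_s$ and $r_g$ are analytic and bounded by $C$ on $\{|u|\le2\}$. The functions $\mu_s$ and $\mu_g$ are entire, and
\[
|\mu_s(y)|\le C(1+|y|)^{-\al},\qquad|\mu_g(y)|\le C(1+|y|)^{-1-\delta}\qquad(|\arg y|\le\varphi).
\]
For $y\ge1$, we have $|y^\al\mu_s(y)-a_s(0)/\Gamma(1-\al)|\le Cy^{-\delta}$. All these functions are real for real arguments and predictable in $s$.
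\end{lemma}

\begin{proof}
Let $f$ be analytic in the slit disc, with $|f(\zeta)|\le C|\zeta|^{\beta-1}$ on $\{|\zeta|\le3,|\arg\zeta|\le\vartheta\}$ for some $\beta>0$. Apply Cauchy's formula on the boundary of this sector. The circular arc contributes a function that is analytic and bounded on $\{|u|\le2\}$. Let $\mathcal H$ consist of the two segments from $3e^{-\ii\vartheta}$ through $0$ to $3e^{\ii\vartheta}$. They contribute
\[
\frac1{2\pi\ii}\int_{\mathcal H}\frac{f(\zeta)}{u-\zeta}\,d\zeta=\int_0^\infty e^{-yu}\mu(y)\,dy,\qquad\mu(y)=\frac1{2\pi\ii}\int_{\mathcal H}e^{y\zeta}f(\zeta)\,d\zeta.
\]
For $|\arg y|\le\varphi$ and $\zeta\in\mathcal H$, we have $\Re(y\zeta)\le-|y\zeta|/C$. So $|\mu(y)|\le C(1+|y|)^{-\beta}$.

Apply this to $g-g(0)$, to $k_s-a_s(0)u^{\al-1}$ and to $u^{\al-1}$, with $\beta$ equal to $1+\delta$, $\al+\delta$ and $\al$, respectively. In the last case, Hankel's formula gives $\mu(y)=y^{-\al}/\Gamma(1-\al)+O(e^{-y/C})$ for $y\ge1$.
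\end{proof}

\subsection{Proof of the Lemmas from Appendix \ref{sec:proof}}

\begin{proof}[Proof of Lemma \ref{lem:seq}]
(i) We show by induction on $d$ that a complex sequence with such a recursion, whose first $d$ terms are bounded by $K$, is bounded by $K(2m)^d$. If $\theta$ is a characteristic root, then $\ga(m+1)-\theta\ga(m)$ has a recursion of order $d-1$ and initial terms bounded by $2K$. Since $|\theta|\le1$,
\[
|\ga(m)|\le K+(m-1)\,2K(2m)^{d-1}\le K(2m)^d.
\]

(ii) By \eqref{eq:w}, the lags $m\le n/2$ contribute at most $2L/n$ to $|\cT\ga(z_\la)|$. For $L^5\le\la\le n$, we have $|w|\le e^{-L^4/(3n)}$. For $m>n/2$, we have $(2m)^{2L^2}\le e^{8L^3m/n}$. So the other lags contribute at most $Cn^2e^{-L^4/10}$. Now use $\wh v\ge n^{-1/2}$.

(iii) Let $k=\lceil2L^2\rceil$. Since $\sum_mm^k|w|^{m-1}\le k!\,(1-|w|)^{-k-1}$, \eqref{eq:w} gives $|\cT\ga(z_\la)|\le6Ln(2k)^k(1+2Ln/\la)^k$. Finally, $\log(1+1/\la)\le\la^{-1/2}$.
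\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The bound on $\ov\ga$ is immediate. For the second claim, it suffices to show, for each $\la\in[L^5,n]$, that
\begin{equation}\label{eq:point}
\E\bigl[\,|\cT(\wh\ga-\ov\ga)(z_\la)|^2/\wh v(\la)\bigr]\le CL^{18}.
\end{equation}

\emph{Step 1: decomposition.} For $j\le n$, let $\eta_j=\E_{j-1}[Y_j-\ov c_j]+\ov b_j/(n(1-w))$, and let $\eta_j=0$ for $j>n$. By \eqref{eq:clip}, $|\eta_j|\le CL^3(n^{-1/2}+\la^{-1})$. Define $U'_i$ like $U_i$, with $Y_j-\eta_j$ in place of $Y_j$. Then $\cT\ov\ga(z_\la)=n^{-1/2}\sum_iX_i\E_iU'_i$. So $\cT(\wh\ga-\ov\ga)(z_\la)=N_1+N_2(n/2)$, where
\[
N_1=\frac{1-w}{\sqrt n}\sum_{j=2}^n\eta_j\Psi_{j-1},\qquad N_2(k)=\frac1{\sqrt n}\sum_{i=1}^kX_i(U'_i-\E_iU'_i),\qquad\Psi_j=\sum_{i=1}^{j\wedge n/2}w^{j-i}X_i.
\]
Apply the Azuma--Hoeffding inequality to the martingale part of $\Psi_j$, and apply \eqref{eq:clip} and the Cauchy--Schwarz inequality to the rest. Outside an event of probability $Cne^{-L^2/C}$, this gives
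\begin{equation}\label{eq:Psi}
|\Psi_j|^2\le CL^6\sum_{i=1}^{j\wedge n/2}|w|^{2(j-i)}\qquad\text{for all }j.
\end{equation}
All variables below are bounded by a fixed power of $n$, so the exceptional event contributes $O(n^{-2})$ to each expectation. When \eqref{eq:Psi} holds, \eqref{eq:w} gives
\[
|N_1|^2\le CL^{13}(\la/n+1/\la)\le CL^{13}\wh v(\la).
\]

\emph{Step 2: the martingale term.} Put $D_j=\E_jU'_{j-1}-\E_{j-1}U'_{j-1}$. For $i<j$, the variable $U'_i-w^{j-1-i}U'_{j-1}$ is $\cF_{(j-1)/n}$-measurable. Hence
\[
U'_i-\E_iU'_i=\sum_{j=i+1}^nw^{j-1-i}D_j.
\]
For a stopping time $\tau\le n/2$ of the discrete filtration, it follows that
\[
N_2(\tau)=\frac1{\sqrt n}\sum_{j=2}^nD_j\sum_{i=1}^{(j-1)\wedge\tau}w^{j-1-i}X_i.
\]
This is a sum of martingale differences. The inner sum equals $w^{j-1-k}\Psi_k$ with $k=(j-1)\wedge\tau$. By \eqref{eq:Psi}, up to $O(n^{-2})$,
\[
\E|N_2(\tau)|^2\le\frac{CL^6}n\,\E\sum_{i\le\tau}\sum_{j>i}|w|^{2(j-1-i)}|D_j|^2=\frac{CL^6}n\,\E\sum_{i\le\tau}\E_i|U'_i-\E_iU'_i|^2.
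\]
The variable $U_i^-$ is $\cF_{i/n}$-measurable, so replacing $\E_iU'_i$ by $U_i^-$ can only increase the right-hand side. Moreover, $|U'_i-U_i|^2\le CL^8(n^{-1}+\la^{-2})$. With $Q_k=n^{-1}\sum_{i=1}^k|U_i-U_i^-|^2$, we obtain
\begin{equation}\label{eq:N2}
\E|N_2(\tau)|^2\le CL^6\,\E Q_\tau+CL^{14}(\la/n+1/\la).
\end{equation}

\emph{Step 3: self-normalization.} The sequence $Q_k$ is not adapted. Let $Q'_k$ be obtained from $Q_k$ by setting $Y_j=0$ for $j>k$. This changes $U_i$ by at most $2L^5|w|^{k-i}$. For any $q\ge\la/n+1/\la$, \eqref{eq:w} therefore gives
\[
\bigl|\sqrt{Q'_k}-\sqrt{Q_k}\bigr|\le4\sqrt{L^{11}q}.
\]
Let $\tau$ be the first $k$ with $Q'_k>25L^{11}q$, capped at $n/2$. This is a stopping time, and $\tau=n/2$ on $\{\wh v(\la)\le q\}$. Also, $Q_\tau\le Q_{\tau-1}+CL^{10}/n\le CL^{11}q$. By \eqref{eq:N2},
\[
\E\bigl[|N_2(n/2)|^2\bone_{\{\wh v(\la)\le q\}}\bigr]\le CL^{17}q.
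\]
Since $n^{-1/2}\le\wh v(\la)\le CL^{10}$, summing over $O(L)$ dyadic values of $q$ proves \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alt}]
(i) Cauchy's estimates give $|k_s(u)|+u|k_s'(u)|\le Cu^{\al-1}$ and $|g'(u)|\le Cu^{\delta-1}$. In particular, $g$ has bounded variation. Extend $c$ by zero outside $[0,1]$. It\^o's isometry gives $\int_\R\E|c_{t+u}-c_t|^2dt\le Cu^{2H}$ for all $u>0$, and hence
\[
\frac1n\sum_{j\in\mathbb Z}\E|\ov c_{j+m}-\ov c_j|^2\le C(m/n)^{2H}.
\]
By \eqref{eq:clip}, $Y_j$ is the sum of $\ov c_j$, a martingale difference bounded by $CL^4$, and a term bounded by $CL^3n^{-1/2}$. By \eqref{eq:w}, the last two contribute at most $CL^9\la/n$ to $\E\wh v(\la)$. By the Minkowski and Jensen inequalities, the first contributes at most
\[
C\Bigl(|1-w|\sum_{m\ge1}|w|^{m-1}(m/n)^H\Bigr)^2\le CL^2\bigl(n(1-|w|)\bigr)^{-2H}\le CL^3\la^{-2H}.
\]
So $\E\wh v(\la)\le CL^9v_n(\la)$, and Markov's inequality gives (i).

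(ii) With the functions from Lemma~\ref{lem:laplace}, define
\begin{gather*}
V_t(y)=e^{-yt}\mu_g(y)+\int_0^te^{-y(t-s)}\mu_s(y)\,dB_s,\qquad F_0(y)=\frac1{\sqrt n}\sum_{i=1}^{n/2}X_iV_{i/n}(y),\\
F(y)=F_0(y)\int_0^1\varpi(v)^2e^{-yv/n}\,dv.
\end{gather*}
Since $\delta\le H$, the $L^p$-norm of $V_t(y)$ is at most $C_p(1+y)^{-1-\delta}$. This gives $\E\int|F|\le C\sqrt nL^2$. The stochastic Fubini theorem applies for the same reason and yields, for $t+u\le1$,
\[
\E[c_{t+u}\mid\cF_t]=\int_0^\infty e^{-yu}V_t(y)\,dy+r_g(t+u)+\int_0^tr_s(t-s+u)\,dB_s.
\]
For $m\le n/2$, the first term contributes exactly $\ga_0(m)$ to $\ov\ga(m)$. In the other terms, replace $r_g$ and $r_s$ by their Taylor polynomials at zero of degree $D-1$. This produces a polynomial in $u$, with an error of $L^2$-norm at most $C2^{-D}$. Let $\ga_1$ be the resulting polynomial in $m$. With probability tending to one,
\[
\int_0^\infty|F|\le n/2,\qquad\max_{m\le n/2}|\ov\ga(m)-\ga_0(m)-\ga_1(m)|\le1/n.
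\]
Then $\ga_1\in\cS_D$, and Lemma~\ref{lem:seq} gives (ii).

(iii) Let $\Lambda_n=\Gamma(1-\al)^{-1}\int_0^{1/2}\varpi_n(s)\rho_s\sigma_sa_s(0)\,ds$. The periodic functions $\varpi_n$ converge weakly to $\int\varpi>0$, so $\Lambda_n$ converges as claimed. Let $n^\eps\le y\le n^{1-\eps}$ and $p\ge2$, and write
\[
V_{i/n}(y)=e^{-y/n}V_{(i-1)/n}(y)+y^{-\al}\zeta_i,\qquad\zeta_i=\int_{I_i}e^{-y(i/n-s)}y^\al\mu_s(y)\,dB_s.
\]
By \eqref{eq:clip} and Burkholder's inequality, the first term contributes at most $C_pL^2y^{\al-1}$ to the $L^p$-norm of $y^\al F_0(y)$.

The conditional $L^p$-norm of $\zeta_i$ is at most $C_pn^{-1/2}$. In $n^{-1/2}\sum_iX_i\zeta_i$, we can therefore replace $X_i\zeta_i$ by $\E_{i-1}[X_i\zeta_i]$ at a cost of $C_pL^2n^{-1/2}$ in $L^p$. By \eqref{eq:clip}, we can then replace $X_i$ by $X_i^\circ$ at a cost of $CL^2n^{-1/4}$. What remains is
\[
\sum_{i=1}^{n/2}\E_{i-1}\int_{I_i}\varpi_n(s)\rho_s\sigma_se^{-y(i/n-s)}y^\al\mu_s(y)\,ds.
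\]
Dropping the conditional expectations costs $C_pn^{-1/2}$. By Lemma~\ref{lem:laplace}, the result is within $C(y/n+y^{-\delta})$ of $\Lambda_n$. The factor relating $F$ to $F_0$ is $1+O(y/n)$. Altogether,
\[
\E|y^\al F(y)-\Lambda_n|^p\le C_pn^{-p\eps'}
\]
for some $\eps'>0$ that does not depend on $p$. Thus $\E F^*(y)\le C_pL^{p-1}n^{-p\eps'}$. Taking $p$ large proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Choose $\varphi<\pi/2$ with $(\pi^2\kappa(H)+\eps)/(2\pi\varphi)<\kappa(H)+\eps$, and then choose $\vartheta\in(\varphi+\pi/2,\pi)$.

\emph{Step 1: the quadrature rule.} Extend $\phi$ continuously to $\R$ by constants, and put
\[
\varrho(v)=\frac L{2\pi\varphi}\bigl(\phi(v/L)+\eps\bigr).
\]
Let $\cN$ be the entire function with $\cN(0)=0$ whose derivative is the convolution of $\varrho$ with the standard normal density. The Lipschitz constant of $\varrho$ does not depend on $n$. Hence $|\cN'(v+\ii\theta)-\varrho(v)|\le C$ for $|\theta|\le\varphi$, and
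\begin{equation}\label{eq:ImN}
\Im\cN(v+\ii\theta)\ge\theta(\varrho(v)-C)\ge0\qquad(0\le\theta\le\varphi).
\end{equation}
Define nodes $y_j$ by $\cN(\log y_j)=j$ for $j\in\mathbb Z$, and weights $\omega_j=y_j/\cN'(\log y_j)$. Since $\cN'$ is of exact order $L$ on $\R$, we have $\omega_j\le C(y_j-y_{j-1})$ and $y_j\le2y_{j-1}$. So weighted sums of decreasing functions are bounded by the corresponding integrals, up to a constant.

Let $\mu$ be $\mu_s$ or $\mu_g$ from Lemma~\ref{lem:laplace}. In both cases, $|\mu(y)|\le C(1+|y|)^{-\al}$ for $|\arg y|\le\varphi$. For $u>0$, Poisson's summation formula in the variable $\cN(\log y)$ reads
\[
\sum_j\omega_j\mu(y_j)e^{-y_ju}=\sum_{l\in\mathbb Z}\int_0^\infty e^{-yu}\mu(y)e^{2\pi\ii l\cN(\log y)}\,dy.
\]
For $l\ge1$, \eqref{eq:ImN} allows us to rotate the path of integration to $y=re^{\ii\varphi}$. This also shows that the series converges absolutely. The terms with $l\le-1$ are the complex conjugates. Summing the geometric series, we find
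\begin{equation}\label{eq:quad}
\int_0^\infty e^{-yu}\mu(y)\,dy=\sum_j\omega_j\mu(y_j)e^{-y_ju}+\Re\int_0^\infty e^{-re^{\ii\varphi}u}\mu(re^{\ii\varphi})\chi(r)\,dr,
\end{equation}
where $|\chi(r)|\le Ce^{-2\pi\varphi\varrho(\log r)}$. With $r_*=n^{1/(2H+1)}$, this means
\begin{equation}\label{eq:chi}
|\chi(r)|\le Cn^{-\eps}\times\begin{cases}(1+r)^{-1/2}&\text{if }r\le r_*,\\ n^{-1/2}(r\wedge n)^H&\text{if }r>r_*.\end{cases}
\end{equation}

Put $N=nL^2$ and $N_l=2^lN$. Let $\cV_n$ be spanned by $1,\dots,u^{D-1}$, by $e^{-y_ju}$ for $1\le y_j\le N$, and by $e^{-N_lu}$ for $0\le l\le5L$. By \eqref{eq:phi},
\[
\dim\cV_n\le\cN(\log N)+O(L)=\frac{\pi^2\kappa(H)+\eps}{2\pi\varphi}L^2+O(L\log L)\le(\kappa(H)+\eps)L^2.
\]

We now distribute the parts of $k_s$ among $\wt k_s$, $\cI^\al q_s$ and $e_s$. Each operation is linear in $k_s$ and otherwise deterministic, so predictability is preserved. The nodes in $[1,N]$ go into $\wt k_s$. The nodes below $1$, together with $r_s$, form a function that is analytic and bounded on $\{|u|\le2\}$. Its Taylor polynomial of degree $D-1$ goes into $\wt k_s$. The Taylor remainder goes into $e_s$; it is $O(n^{-10})$ on $[0,1]$, and so is its derivative.

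\emph{Step 2: slow errors.} Consider the part $r\le r_*$ of the last integral in \eqref{eq:quad}. Its value at $u=0$ is $O(n^{-\eps})$, and we put this constant into $\wt k_s$. The rest is a mixture of functions $e^{-yu}-1$ with $y=re^{\ii\varphi}$. We have $e^{-yu}-1=\cI^\al q^y(u)$, where
\[
q^y(u)=-\frac y{\Gamma(1-\al)}\int_0^u(u-v)^{-\al}e^{-yv}\,dv,\qquad|q^y(u)|\le C\min(ru^{1-\al},u^{-\al}).
\]
For the second bound in the minimum, split the integral at $u/2$. As $\frac12<\al<1$, the minimum has norm $Cr^{\al-1/2}$ in $L^2(0,\infty)$. So the mixture equals $\cI^\al q_s$, where $|q_s|$ is at most
\[
\ov q_n(u)=C\int_0^{r_*}\min(ru^{1-\al},u^{-\al})(1+r)^{-\al}|\chi(r)|\,dr.
\]
By \eqref{eq:chi}, $\|\ov q_n\|\le CLn^{-\eps}$. This proves (i).

\emph{Step 3: intermediate errors.} The part $r>r_*$ goes into $e_s$. By \eqref{eq:chi}, its $L^2$-norm is at most
\[
C\int_{r_*}^\infty r^{-1/2-\al}|\chi(r)|\,dr\le CLn^{-1/2-\eps}.
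\]
By the Cauchy--Schwarz inequality, it contributes at most $CL^2n^{-2\eps}$ to the sum in (ii).

\emph{Step 4: fast factors.} It remains to treat $E(u)=\sum_{y_j>N}\omega_j\mu_s(y_j)e^{-y_ju}$, which satisfies
\[
|E(u)|\le Cu^{\al-1},\qquad\int_u^\infty|E|\le CN^{-\al}e^{-Nu}.
\]
We replace it by two exponentials with almost the same integral over every sampling interval. Let $\theta\in(0,1/n]$ be the distance from $s$ to the next grid point. First put
\[
\beta=Ne^{N\theta}\int_\theta^\infty E,\qquad \Upsilon=\int_0^\theta(E(u)-\beta e^{-Nu})\,du.
\]
Then $|\beta|\le CN^{1-\al}$ and $|\Upsilon|\le C\theta^\al$. If $\theta>n^{-4}$, choose $l\le5L$ with $L^2<N_l\theta\le2L^2$, and put $\beta'=N_l\Upsilon$. Then $|\beta'|\le CL^2N_l^{1-\al}$. If $\theta\le n^{-4}$, put $l=0$ and $\beta'=0$.

Add $\beta e^{-Nu}+\beta'e^{-N_lu}$ to $\wt k_s$, and add $E^*(u)=E(u)-\beta e^{-Nu}-\beta'e^{-N_lu}$ to $e_s$. By construction,
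\[
\Bigl|\int_0^\theta E^*\Bigr|+\Bigl|\int_\theta^\infty E^*\Bigr|+\int_{\theta+1/n}^\infty|E^*|\le Cn^{-2}.
\]
So the integral of $E^*(t-s)\bone_{\{t>s\}}$ over each $I_i$ is $O(n^{-2})$. Its contribution to the sum in (ii) is $O(1/n)$. This proves (ii) for $k_s$.

\emph{Step 5: the pointwise bound, and the function $g$.} If $|\arg y|\le\varphi$, then $f(u)=e^{-yu}$ satisfies
\[
|f(u)|+u|f'(u)|\le C\bigl((1+|y|)u\bigr)^{(H-1)/2}\qquad(0<u\le1).
\]
The difference $k_s-\wt k_s$ consists of the last integral in \eqref{eq:quad}, the constant from Step 2, the Taylor remainder and $E^*$. Summing the preceding bound over their exponentials gives (iii) with the constant $C(n^{-\eps}+L^2N^{-H/2})$.

For $g$, Steps 1--3 are unchanged. In Step 4, the bound on $\mu_g$ gives $|E(u)|\le CN^{-\delta}e^{-Nu}$, and we put all of $E$ into $e_g$. It contributes at most $CN^{-2\delta}$ to the sum in (ii). Finally, $(1+r)^{-1-\delta}$ is integrable, so $|g-\wt g|\le C(n^{-\eps}+N^{-\delta})$.
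\end{proof}

\end{document}
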